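# Sharp convergence rates for discrete period matrices and discrete Abelian integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a polyhedral surface whose largest cone angle is $2\pi/\gamma>2\pi$. We prove that its discrete period matrices converge with error $O(h^{2\gamma})$, both for triangulations and for quadrangulations, with no lower bound on the face angles. For triangulations, $h$ is the largest circumdiameter. On graded meshes the error is $O(h^2)$; the best previous rate was $O(h)$. For triangulations we prove matching lower bounds on every such surface. We also prove that discrete Abelian integrals converge locally uniformly with the sharp error $O(h^\gamma)$. This holds for all Delaunay triangulations, all orthodiagonal quadrangulations, and all quadrangulations whose face and diagonal angles are bounded below.

## 1. Introduction

### 1.1. Setting

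Let $S$ be a closed connected oriented polyhedral surface of genus $g\ge1$, with universal cover $\widetilde S$ and a fixed canonical homology basis. For a multi-valued function $v$, let $A(v),B(v)\in\mathbb C^g$ be its vectors of periods. Let $\phi^l$ be the Abelian integral of the first kind with $A(\phi^l)=\mathbf e_l$. The period matrix $\Pi_S$ has columns $B(\phi^l)$.

Let $\Sigma$ be the set of cone points, and let $2\pi/\gamma_O\neq2\pi$ be the angle at $O\in\Sigma$. We assume $\Sigma\ne\emptyset$, since on a flat torus the discrete theory is exact. By Gauss–Bonnet,
$$\gamma:=\min_{O\in\Sigma}\gamma_O<1 .$$
We write $r_O$ and $r_\Sigma$ for the distances to $O$ and to $\Sigma$, and $D(p,r)$ for a metric disc.

A *mesh* $M$ is a finite cell decomposition of $S$ into flat polygons, with $\Sigma$ among its vertices, of one of the following two kinds.

**Triangulations $T$** [BS]. An edge $e$ has weight $c_e$, half the sum of the cotangents of the two opposite angles. We call $T$ *Delaunay* if all $c_e\ge0$. A discrete Abelian integral $f$ is a pair of real multi-valued functions, $\operatorname{Re}f$ on vertices and $\operatorname{Im}f$ on faces, such that
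$$\operatorname{Im}f(\text{left of }e)-\operatorname{Im}f(\text{right of }e)=c_e\,\Delta_e\operatorname{Re}f .$$
Here $\Delta_e$ is the increment along the oriented edge $e$. Such an integral exists for any prescribed $A$-periods and is unique up to constants [BS, Theorem 2.3]. Let $\phi_T^l$ have $A$-periods $\mathbf e_l$. The matrix $\Pi_T$ has columns $B(\phi^l_T)$.

**Quadrangulations $Q$** [Me; BS, §7.1; BG]. The faces are simple quadrilaterals, not necessarily convex, and the vertices are properly coloured black and white. Label a face $b_-,w_-,b_+,w_+$ counterclockwise, with $b_\pm$ black, and place it in $\mathbb C$. Its diagonals are $b=b_+-b_-$ and $w=w_+-w_-$, and $\Delta_b,\Delta_w$ denote increments along them. A complex function $f$ on vertices is *discrete holomorphic* if $\Delta_bf/b=\Delta_wf/w$ on every face.

There is a multi-valued discrete holomorphic function $\phi_Q^l$ with $A$-periods $\mathbf e_l$ on both colours, unique up to a constant on each colour. The $l$-th column of $\Pi_Q$ is the mean of its black and white $B$-periods.

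For a face $F$, let $|F|$ be its area and $d_F$ its intrinsic diameter, which is comparable to its longest side. If $F$ is a triangle, let $\theta_F$ be its largest angle. If $F$ is a quadrilateral, let $\theta_F\in(0,\pi/2]$ be the angle between the lines of its diagonals. Put
$$\rho_F=d_F/\sin\theta_F .$$
For a triangle, $\rho_F$ is the circumdiameter. We call $Q$ *orthodiagonal* if all $\theta_F=\pi/2$, and *$\delta$-regular* if all $\theta_F$ and all interior angles are at least $\delta$.

### 1.2. Previous results

Bobenko and Skopenkov [BS, Theorem 2.5] proved that for triangulations with edges at most $h$ and angles at least $\delta$,
$$\|\Pi_T-\Pi_S\|\le C_{\delta,S}\begin{cases}h,&\gamma>1/2,\\ h|\log h|,&\gamma=1/2,\\ h^{2\gamma},&\gamma<1/2.\end{cases}\tag{1}$$
Bobenko and Bücking [BB, Theorem 5.2] obtained $O(h)$ for every $\gamma$, under the same angle condition, by refining the mesh near the cone points. Günther [G] proved convergence for quadrangulations with uniformly bounded interior and diagonal angles, again reaching $O(h)$ on adapted meshes. To my knowledge these are the best known estimates.

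For Abelian integrals, [BS, Theorem 2.6] gives locally uniform convergence without a rate. It assumes an angle bound, a uniformly strict Delaunay condition and a bound on the vertex density. This was extended to adapted triangulations in [BB] and to orthodiagonal quadrangulations with angle bounds in [G].

For the planar Dirichlet problem on orthodiagonal maps, Gurel-Gurevich, Jerison and Nachmias [GJN] removed the regularity assumptions of [Sk], and Pechersky [P] obtained a polynomial rate.

### 1.3. New results

Throughout, $C,c,h_0$ are positive constants depending only on $S$, the homology basis, and the parameters $\beta_O,\delta,\mathcal K$ where these occur. They never depend on the mesh. We always assume $h\le h_0$.

**Theorem 1.** *If $M$ is a triangulation or quadrangulation with $\rho_F\le h$ for all faces, then*
$$\|\Pi_M-\Pi_S\|\le Ch^{2\gamma}.$$
*In particular, this holds for every Delaunay triangulation and every orthodiagonal quadrangulation with edges at most $h$.*

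This improves the first two cases of (1), and removes the minimum angle condition in all three. It is the case $\beta_O=1$ of the next theorem.

**Theorem 2.** *Fix $\beta_O\in(0,1]$ for each $O\in\Sigma$. Suppose that*
$$\rho_F\le s(x):=h\min_{O\in\Sigma}\big(r_O(x)+h^{1/\beta_O}\big)^{1-\beta_O}\quad\text{for all faces }F\text{ and all }x\in F.\tag{2}$$
*Then $\|\Pi_M-\Pi_S\|\le C\Lambda$, where*
$$\Lambda=\sum_{O\in\Sigma}\begin{cases}h^{2\gamma_O/\beta_O},&\beta_O>\gamma_O,\\ h^2|\log h|,&\beta_O=\gamma_O,\\ h^2,&\beta_O<\gamma_O.\end{cases}$$

Up to a constant factor in $h$, the adapted meshes of [BB] satisfy (2) with $\beta_O=\gamma_O$ when $\gamma_O\le1/2$ and $\beta_O=1$ otherwise. On those same meshes our bound is therefore always $o(h)$, and on translation surfaces it is $O(h^2|\log h|)$.

**Theorem 3.** *Let $O\in\Sigma$ have $\gamma_O=\gamma$.*

*(a) Let $T$ be a triangulation with $N$ faces and edges at most $h_0$. Let $\ell$ be the smallest altitude from $O$ in a face containing $O$. Then $\operatorname{Im}(\Pi_T-\Pi_S)$ is positive semidefinite, and*
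$$\|\Pi_T-\Pi_S\|\ge c\max\{\ell^{2\gamma},\,1/N\}.$$

*(b) There are triangulations with $N\to\infty$ and $\|\Pi_T-\Pi_S\|\le C/N$.*

*(c) There are triangulations whose edge lengths tend to zero while $\|\Pi_T-\Pi_S\|\ge c$.*

Thus uniform subdivisions of any fixed triangulation have error exactly of order $h^{2\gamma}$. The best order attainable with $N$ triangles is exactly $1/N$. By (c), $\rho_F$ cannot be replaced by $d_F$ in Theorem 1. We claim no lower bound for $\|\Pi_Q-\Pi_S\|$.

**Theorem 4.** *Let $\mathcal K\subset\widetilde S$ be compact, and let the mesh have edges at most $h$.*

*(a) If $Q$ is orthodiagonal or $\delta$-regular, then for all vertices $x,x'\in\mathcal K$ of the same colour,*
$$\big|(\phi_Q^l-\phi^l)(x)-(\phi_Q^l-\phi^l)(x')\big|\le Ch^\gamma .$$

*(b) If $T$ is Delaunay, then $\operatorname{Re}\phi_T^l(x)+i\operatorname{Im}\phi_T^l(F)-\phi^l(x)$ varies by at most $Ch^\gamma$ over all vertices $x\in\mathcal K$ and faces $F\ni x$.*

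*In neither part can the exponent be increased.*

Several tools come from finite element theory: Galerkin orthogonality, the circumradius condition [BA, KT], graded meshes [BKP], and the Schwarz lantern as a counterexample [BA, Os]. They handle triangulations once the period error is written as a Gram matrix (§3). For quadrangulations the error has a first-order term, which we show cancels across edges (§4). Theorem 4 combines a length–area argument, as in [Sk, GJN], with a variant of hole filling [W]. In the non-orthodiagonal case an isoperimetric inequality replaces the maximum principle.

## 2. Preliminaries

For 1-forms, $\|\cdot\|_X$ denotes the $L^2$ norm on $X$, with $X=S$ if omitted.

### 2.1. Bilinear relations

Put $[u,v]=A(u)\cdot B(v)-B(u)\cdot A(v)$, where the dot product is bilinear. We use the Riemann bilinear relation in three forms:
$$\int_Sdu\wedge dv=[u,v]\qquad(u,v\text{ locally in }H^1),\tag{3}$$
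$$\sum_e\Delta_eu\,\big(v(\text{left of }e)-v(\text{right of }e)\big)=[u,v]\qquad(u\text{ on vertices, }v\text{ on faces of }T),\tag{4}$$
$$\sum_F\Delta_bu\,\Delta_wv=[u,v]\qquad(u\text{ on black, }v\text{ on white vertices of }Q).\tag{5}$$
Relations (4) and (5) are [BS, Theorems 3.1 and 7.1]. Both express Poincaré duality between a cell decomposition and its dual, and involve no geometry.

### 2.2. Delaunay triangulations

By [BSp], each face of a Delaunay triangulation is inscribed in an immersed flat disc with no vertex in its interior. The radius of this disc is the distance from its centre to the vertex set. Hence, if all edges are at most $h$, all circumradii are at most $h$, and $\rho_F\le2h$. In an orthodiagonal quadrangulation, $\rho_F=d_F$. So the last sentence of Theorem 1 follows from the first.

### 2.3. Interpolation

For a function $v$ on vertices, let $d_Mv$ be the piecewise constant 1-form that reproduces the increments of $v$ along the sides of each triangle, or along the two diagonals of each quadrilateral. If $v$ is $C^2$ on the planar convex hull $\widehat F$ of $F$, then
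$$|d_Mv-dv|\le C\rho_F\sup_{\widehat F}|\nabla^2v|\quad\text{on }F.\tag{6}$$

Indeed, let $t_1,t_2$ be unit vectors along the two segments that define $\theta_F$. Then $d_Mv(t_i)$ is the mean of $dv(t_i)$ over the corresponding segment. So $|(d_Mv-dv)(t_i)|\le d_F\sup|\nabla^2v|$ on $F$. The basis dual to $t_1,t_2$ consists of vectors of length $1/\sin\theta_F$, which gives (6).

### 2.4. Flattening near the cone points

On thin faces at a cone point, the interpolant of $\phi^l$ can have unbounded energy [BS, Example 4.14]. We avoid this by first making $\phi^l$ constant near $\Sigma$.

Assume (2), and put $\epsilon_O=h^{1/\beta_O}$. Then $s\le\epsilon_O^{\beta_O}(r_O+\epsilon_O)^{1-\beta_O}\le r_O+\epsilon_O$. Fix $K\ge1$ with $2K^{-\beta_O}\le1/10$ for all $O$. Then $s\le r_O/10$ wherever $r_O\ge K\epsilon_O$.

Call a face *inner* if it meets some $D(O,K\epsilon_O)$. It then lies in $D(O,3K\epsilon_O)$.

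Call the other faces *outer*. An outer face satisfies $d_F\le r_\Sigma(x)/10$ for every $x\in F$. The exponential map at $x$ therefore sends $\widehat F$ locally isometrically into $S\setminus\Sigma$, and we regard functions on $S$ as functions on $\widehat F$.

Fix $r_0$ so that the discs $D(O,2r_0)$ are disjoint embedded cone discs. In polar coordinates, $\zeta=r^{\gamma_O}e^{i\gamma_O\alpha}$ is a holomorphic coordinate on such a disc. Define the weights
$$m_k=r_O^{\gamma_O-k}\ \text{ on }D(O,r_0),\qquad m_k=1\ \text{ elsewhere}.$$
Then $m_1m_3=m_2^2$. On the hull of an outer face, each $m_k$ varies by a bounded factor.

Let $\phi=\phi^l$. Choose a smooth function $\chi$ equal to $0$ on $[0,4]$ and to $1$ on $[5,\infty)$. Define
$$\phi_h=\phi(O)+\chi\big(r_O/(K\epsilon_O)\big)\,(\phi-\phi(O))\quad\text{on }D(O,r_0),$$
and $\phi_h=\phi$ elsewhere. Then $\phi_h$ has the same periods as $\phi$, and is constant near each inner face. Since $|\phi-\phi(O)|\le Cr_O^{\gamma_O}$, Cauchy's estimates give
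$$|\nabla^k\phi|+|\nabla^k\phi_h|\le Cm_k\qquad(k=1,2,3).\tag{7}$$

**Lemma 5.** *Under (2),*
$$\sum_{F\text{ outer}}|F|\rho_F^2\sup_{\widehat F}m_2^2\le C\Lambda,\qquad \|d\phi_h-d\phi\|^2\le C\Lambda,\qquad\|d_M\phi_h-d\phi\|^2\le C\Lambda .$$

*Proof.* The sum is at most $C\int s^2m_2^2$ over the outer faces. This is at most
$$Ch^2+Ch^2\sum_O\int_{\epsilon_O}^{r_0}r^{2\gamma_O-2\beta_O-1}\,dr\le C\Lambda .$$
By (7), $\|d\phi_h-d\phi\|^2\le C\sum_O\epsilon_O^{2\gamma_O}\le C\Lambda$. Finally, $d_M\phi_h-d\phi_h$ vanishes on inner faces. On outer faces it is controlled by (6), (7) and the first bound. ∎

## 3. Triangulations

### 3.1. The error is a Gram matrix

Let $T$ be any triangulation. For $a\in\mathbb C^g$, let $\phi^a$ and $\phi_T^a$ be the continuous and discrete Abelian integrals with $A$-periods $a$. Let $u_a=\operatorname{Re}\phi^a$, and let $U_a$ be the piecewise linear extension of $\operatorname{Re}\phi^a_T$. Put $\eta_a=dU_a-du_a$.

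**Proposition 6.** *The norm $\|\eta_a\|$ is the minimum of $\|dv-du_a\|$ over real piecewise linear functions $v$ with $A(v)=\operatorname{Re}a$. Moreover,*
$$(\Pi_T-\Pi_S)_{kl}=\langle\eta_{i\mathbf e_k},\eta_{\mathbf e_l}\rangle+i\,\langle\eta_{\mathbf e_k},\eta_{\mathbf e_l}\rangle.\tag{8}$$

*Proof.* Since $*du_a=d\operatorname{Im}\phi^a$, relation (3) gives, for real $v$,
$$\langle dv,du_a\rangle=A(v)\cdot\operatorname{Im}B(\phi^a)-B(v)\cdot\operatorname{Im}a.\tag{9}$$
If $v$ is piecewise linear, the cotangent formula [BS, Lemma 4.1] and (4) give
$$\langle dv,dU_a\rangle=\sum_ec_e\,\Delta_ev\,\Delta_eU_a=A(v)\cdot\operatorname{Im}B(\phi_T^a)-B(v)\cdot\operatorname{Im}a .$$
Put $Z_a=B(\phi_T^a)-B(\phi^a)$. Subtracting the two identities,
$$\langle dv,\eta_a\rangle=A(v)\cdot\operatorname{Im}Z_a\qquad(v\text{ piecewise linear}).\tag{10}$$
So $\eta_a$ is orthogonal to all such $dv$ with $A(v)=0$. This proves the first claim.

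Now apply (10) with $v=U_{a'}$. Apply (9), with $a'$ in place of $a$, to $v=U_a-u_a$, whose periods are $0$ and $\operatorname{Re}Z_a$. Subtracting gives
$$\langle\eta_{a'},\eta_a\rangle=\operatorname{Re}a'\cdot\operatorname{Im}Z_a+\operatorname{Im}a'\cdot\operatorname{Re}Z_a .$$
Taking $a=\mathbf e_l$ and $a'=\mathbf e_k$ or $i\mathbf e_k$ yields (8). ∎

*Proof of Theorem 2 for triangulations.* Use the interpolants of $\operatorname{Re}\phi^k_h$ and $\operatorname{Re}(i\phi_h^k)$ as competitors in Proposition 6. Lemma 5 gives $\|\eta_{\mathbf e_k}\|^2+\|\eta_{i\mathbf e_k}\|^2\le C\Lambda$. Now apply (8). ∎

### 3.2. Proof of Theorem 3

The holomorphic differentials on a surface of positive genus have no common zero. So for some $l$, the function $\phi=\phi^l$ satisfies
$$\phi=\phi(O)+a\zeta+O(\zeta^2)\quad\text{near }O,\qquad a\ne0.\tag{11}$$
Write $u=u_{\mathbf e_l}$ and $U=U_{\mathbf e_l}$. By (8), $\operatorname{Im}(\Pi_T-\Pi_S)$ is a Gram matrix, and
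$$\|\Pi_T-\Pi_S\|\ge\|dU-du\|^2.\tag{12}$$

In a flat coordinate $z=x+iy$ on a sector at $O$, we have $\zeta=z^\gamma$ with $0<\gamma<1$. So we can fix a small Euclidean disc $D$, away from $\Sigma$, on which $\phi'''\ne0$ and $|\phi'(z)-\phi'(z')|\ge c|z-z'|$.

**(a)** On $D(O,\ell)$, the function $U$ is affine along each ray from $O$. So $\partial_rU$ depends only on the angle $\alpha$. On the other hand,
$$\partial_ru=\gamma r^{\gamma-1}\operatorname{Re}(ae^{i\gamma\alpha})+O(r^{2\gamma-1}).$$
By scaling, the distance in $L^2(D(O,\ell))$ from the first term to the functions of $\alpha$ alone is $c\ell^\gamma$. Here $c>0$ because $\gamma\neq1$. The remainder has norm $O(\ell^{2\gamma})$. Thus (12) gives the lower bound $c\ell^{2\gamma}$.

Next, $dU$ is constant on each set $X=F\cap D$. If $|X|>0$, then
$$\int_X|du-dU|^2\ge\frac1{2|X|}\iint_{X\times X}|\phi'(z)-\phi'(z')|^2\ge c|X|^2,$$
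because $\int_X|z-z'|^2\ge|X|^2/2\pi$ for each $z'$. Summing over faces and using Cauchy–Schwarz gives the lower bound $c|D|^2/N$.

**(b)** Fix $0<\beta<\gamma$ and a triangulation in which each face has at most one vertex in $\Sigma$. Divide each face into $n^2$ similar triangles. In each face with a cone vertex, move the $j$-th row of vertices by a homothety centred at that vertex, from relative distance $j/n$ to $(j/n)^{1/\beta}$.

The triangles in the $j$-th strip have all sides and altitudes comparable to $n^{-1}(j/n)^{1/\beta-1}$. So (2) holds with all $\beta_O=\beta$ and $h=C/n$. Since $N\asymp n^2$, Theorem 2 gives the claim.

**(c)** Take triangulations with edges $O(h)$ that agree on $D$ with the lattice of isosceles triangles with vertices $\big((i+j/2)h,\ jh^3\big)$, where $i,j\in\mathbb Z$.

The tangential derivative of $U$ is continuous across each slanted edge. So the jumps across such an edge satisfy $|[U_x]|=2h^2|[U_y]|$. The distribution $U_{xx}$ is a measure with mass $h^3|[U_x]|$ on each slanted edge and no other mass. Each triangle has area $h^4/2$, so the total mass in $D$ is at most $Ch\int_S|dU|$.

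Suppose $\Pi_T\to\Pi_S$ along a sequence $h\to0$. By (12), $dU\to du$ in $L^2$. Hence $\operatorname{Re}\phi''=u_{xx}=0$ on $D$, which contradicts $\phi'''\ne0$. ∎

## 4. Quadrangulations

Assume (2). Since $|F|=\frac12\operatorname{Im}(\bar bw)=\frac12|b||w|\sin\theta_F$, we have
$$\int_Fd_Qu\wedge d_Qv=\tfrac12(\Delta_bu\,\Delta_wv-\Delta_wu\,\Delta_bv).\tag{13}$$
Let superscripts denote the $dz$ and $d\bar z$ parts of a form. Taking $v=\bar u$ in (13) gives
$$\int_F\big(|(d_Qu)^{1,0}|^2-|(d_Qu)^{0,1}|^2\big)=\operatorname{Im}\big(\overline{\Delta_bu}\,\Delta_wu\big).\tag{14}$$
A function $u$ is discrete holomorphic exactly when $(d_Qu)^{0,1}=0$.

Put $\mathcal E=\phi_Q^l-\phi_h^l$ and $\xi=d_Q\mathcal E$. The $A$-periods of $\mathcal E$ vanish on both colours, so (5) and (14) give $\|\xi^{1,0}\|=\|\xi^{0,1}\|$. Also,
$$\xi^{0,1}=-(d_Q\phi_h^l-d\phi^l)^{0,1}.\tag{15}$$
By Lemma 5,
$$\|\xi\|^2\le C\Lambda,\qquad\|d_Q\phi_Q^l-d\phi^l\|^2\le C\Lambda.\tag{16}$$

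The next lemma is the cancellation of the first-order term. Cauchy–Schwarz alone would bound it only by $C\sqrt\Lambda$.

**Lemma 7.** *For $u=\phi_h^k$ and $v=\phi_h^l$,*
$$\Big|\int_S(d_Qu-du)\wedge dv\Big|\le C\Lambda .$$

*Proof.* Define a cubic form on each tangent plane by
$$P_x(t)=\tfrac1{12}\nabla^2u_x(t,t)\,dv_x(t).$$
It vanishes near every inner face. To an edge with black end $x$ and white end $y$, assign the number $\Phi(x,y)=P_x(y-x)$. This number does not depend on the flat chart. Put
$$\Phi(F)=\Phi(b_-,w_-)-\Phi(b_+,w_-)+\Phi(b_+,w_+)-\Phi(b_-,w_+).$$
Each edge occurs once with each sign, so $\sum_F\Phi(F)=0$.

On an inner face, both $\Phi(F)$ and the integrand vanish. By Lemma 5, it suffices to prove for every outer face that
$$\int_F(d_Qu-du)\wedge dv=\Phi(F)+O(\mu_F),\qquad\mu_F:=|F|\rho_F^2\sup_{\widehat F}m_2^2.\tag{17}$$

Fix $p\in F$. Let $q$ be the quadratic Taylor polynomial of $u$ at $p$, and let $L$ be the linear Taylor polynomial of $v$ at $p$. By (6) and (7), replacing $v$ by $L$ changes the integral by at most $C|F|\cdot\rho_Fm_2\cdot d_Fm_2$. Replacing $u$ by $q$ then changes it by at most $C|F|\cdot\rho_Fd_Fm_3\cdot m_1$. Both changes are $O(\mu_F)$.

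By Stokes' theorem, $\int_Fdq\wedge dL=\oint_{\partial F}q\,dL$. By (13), $\int_Fd_Qq\wedge dL$ is the trapezoidal sum for the same contour integral:
$$\int_Fd_Qq\wedge dL=\sum_{\text{sides }xy}\tfrac12\big(q(x)+q(y)\big)\big(L(y)-L(x)\big).$$
Since $q$ is quadratic, the trapezoidal error on a side with vector $t$ is exactly $P_p(t)$. As $P_p$ is odd, $\int_F(d_Qq-dq)\wedge dL$ equals the alternating sum defining $\Phi(F)$, with $P_p$ in place of $P_x$.

It remains to bound the alternating sum of $\Psi(x,y)=(P_x-P_p)(y-x)$. By (7), $|\nabla P|\le Cm_2^2$. Therefore $|\nabla_x\nabla_y\Psi|\le Cd_F^2\sup m_2^2$ on $\widehat F\times\widehat F$. The alternating sum is a mixed second difference over $[b_-,b_+]\times[w_-,w_+]$, so it is at most
$$C|b||w|\,d_F^2\sup m_2^2=2C|F|\rho_Fd_F\sup m_2^2\le2C\mu_F .$$
This proves (17). ∎

*Proof of Theorem 2 for quadrangulations.* By (5), (13) and the symmetry of $\Pi_S$,
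$$(\Pi_Q-\Pi_S)_{kl}=\int_Sd_Q\phi_h^k\wedge d_Q\phi_Q^l .$$
We have $d\phi^k\wedge d_Q\phi_Q^l=0$, because both forms have type $(1,0)$. Hence the right side equals
$$\int_S(d_Q\phi_h^k-d\phi^k)\wedge(d_Q\phi_Q^l-d\phi_h^l)+\int_S(d_Q\phi_h^k-d\phi_h^k)\wedge d\phi_h^l+\int_Sd(\phi_h^k-\phi^k)\wedge d\phi_h^l .$$
The first term is $O(\Lambda)$ by Lemma 5 and (16). The second is $O(\Lambda)$ by Lemma 7. The third vanishes by (3), since $\phi_h^k-\phi^k$ is single-valued. ∎

This completes the proofs of Theorems 1–3.

## 5. Abelian integrals

Let $Q$ be as in Theorem 4(a). After multiplying $h$ by a constant, we have $d_F\le\rho_F\le h$. Also $|b||w|\le C|F|$. Take all $\beta_O=1$ and drop the index $l$. The two colours play symmetric roles, so we treat black vertices.

By the construction of $\phi_h$, we have $|\phi-\phi_h|\le Ch^\gamma$ and $|d\phi-d\phi_h|\le Chm_2$. It therefore suffices to bound the oscillation of $\mathcal E=\phi_Q-\phi_h$. The form $\xi^{0,1}$ vanishes on inner faces. So (6), (7), (15) and (16) give
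$$\|\xi\|\le Ch^\gamma,\qquad|\xi^{0,1}|\le Ch\,r_\Sigma^{\gamma-2}.\tag{18}$$

Call a disc $D(p,R)$ *standard* if $D(p,2R)$ is isometric to a disc about the apex of a Euclidean cone, possibly the plane, with $p$ as the apex. Write $r$ for the distance to $p$. On a standard disc, $r_\Sigma\ge r$.

The discs $D(O,r_0)$ are standard. There is also $\kappa\in(0,1/100]$, depending only on $S$, such that $D(p,8\kappa r_\Sigma(p))$ is standard for every $p\notin\Sigma$. We identify standard discs with their lifts to $\widetilde S$.

Inside each face, draw an arc joining its two black vertices. These arcs form the *black graph*. It cuts $S$ into cells, one around each white vertex.

### 5.1. Cycles of small variation

**Lemma 8.** *Let $D(p,8t)$ be standard, with $t\ge10h$, and let $v$ be a function on its vertices. Then the ring $R=\{3t<r<6t\}$ contains a simple black cycle $\Gamma$ that encloses $D(p,3t)$ and satisfies*
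$$\sum_\Gamma|\Delta_bv|\le C\|d_Qv\|_R .$$

*Proof.* For $\tau\in[4t,5t]$, take the union of the cells of the white vertices in $D(p,\tau)$. Its boundary consists of the arcs of the *cut* faces, those with exactly one white vertex in $D(p,\tau)$. This boundary lies in $R$ and has winding number one about $D(p,3t)$. So it contains a simple cycle enclosing that disc.

A face in $R$ is far from $\Sigma$, so its white vertices are at distance at most $|w|$ from each other. It is therefore cut for a set of $\tau$ of measure at most $|w|$. Hence
$$\frac1t\int_{4t}^{5t}\sum_{F\text{ cut}}|\Delta_bv|\,d\tau\le\frac1t\sum_{F\subset R}|b||w||d_Qv|\le\frac Ct\int_R|d_Qv|\le C\|d_Qv\|_R .$$
Choose $\tau$ for which the sum is at most its mean. ∎

### 5.2. Oscillation at the mesh scale

**Lemma 9.** *Fix $m\ge10$. For small $h$, the function $\mathcal E$ varies by at most $C_mh^\gamma$ on the black vertices of any disc of radius $mh$.*

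*Proof.* The disc lies in some $D(p,3t)$ with $D(p,8t)$ standard and $10h\le t\le mh/\kappa$. To see this, keep the centre and take $t=mh$ if $\kappa r_\Sigma\ge mh$ at the centre. Otherwise let $p$ be the nearest cone point and take $t=mh/\kappa$.

On $D(p,8t)$ we have $|d\phi|+|d\phi_h|\le Cr^{\gamma-1}$. So $\phi_h$ varies there by at most $C_mh^\gamma$, and by (16),
$$\mathsf E:=\|d_Q\phi_Q\|_{D(p,8t)}\le C_mh^\gamma .$$
It remains to show that $f=\phi_Q$ varies by at most $C\mathsf E$ on the black vertices of $D(p,3t)$.

*Orthodiagonal case.* Here $\Delta_wf=i\frac{|w|}{|b|}\Delta_bf$, and the increments $\Delta_wf$ sum to zero around each black vertex. So $f$ is harmonic on the black graph with positive weights $|w|/|b|$. Apply Lemma 8 to $f$, and use the maximum principle for $\operatorname{Re}f$ and $\operatorname{Im}f$ inside $\Gamma$.

*$\delta$-regular case.* The vertex degrees are bounded. All interior angles lie in $[\delta,2\pi-3\delta]$, so each diagonal of a face is at least $\sin\delta$ times each side. Hence $d_F^2\le C|F|$. Put
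$$a_F=\|d_Qf\|_F,\qquad\hat a_F=\sum_{F'\cap F\ne\emptyset}a_{F'} .$$
Then $|\Delta_bf|+|\Delta_wf|\le Ca_F$. By (14), $\operatorname{Im}(\overline{\Delta_bf}\,\Delta_wf)=a_F^2$.

We first prove an isoperimetric inequality. For every Jordan curve $J\subset D(p,6t)$ that avoids the vertices,
$$\sum_{F\text{ inside or meeting }J}a_F^2\le C\lambda_J^2,\qquad\lambda_J:=\sum_{F\cap J\ne\emptyset}a_F.\tag{19}$$
The faces meeting $J$ are connected through common edges, and each edge has an end of each colour. After subtracting a constant on each colour, we may therefore assume $|f|\le C\lambda_J$ at the vertices of these faces.

Let $v=\bar f$ at black vertices inside $J$, and $v=0$ at all other black vertices. By (5), $\sum_F\Delta_bv\,\Delta_wf=0$. A face inside $J$ contributes $a_F^2$ to the imaginary part of this sum. A face meeting $J$ contributes at most $C\lambda_Ja_F$ in modulus. The other faces contribute nothing. This proves (19).

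A face meets $\partial D(p,\tau)$ for a set of $\tau$ of measure at most $d_F\le C|F|^{1/2}$. Averaging over $\tau\in[4t,5t]$, we find a disc $D=D(p,\tau)$ whose boundary avoids the vertices and satisfies $\lambda_{\partial D}\le C\mathsf E$. Normalise $f$ as above for $J=\partial D$.

For a vertex $x$, let $H(x)$ be the maximum of $|f|$ over $x$ and its neighbours. Split each face along an interior diagonal and extend $H$ piecewise linearly. At each vertex of $F$, the value of $H$ differs from $\max\{|f(b_+)|,|f(w_+)|\}$ by at most $C\hat a_F$. Hence $\operatorname{osc}_FH\le C\hat a_F$. Also, $H\le\tau_0:=C\mathsf E$ on all faces meeting $\partial D$.

Let $\tau_1=\max_DH$. We may assume $\tau_1>\tau_0$. For all but finitely many $\sigma\in(\tau_0,\tau_1)$, the level set $\{H=\sigma\}\cap D$ is a finite union of Jordan curves that avoid the vertices. These curves enclose $\{H>\sigma\}\cap D$, and each face meets at most two of them.

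Let $\lambda(\sigma)>0$ be the sum of $\hat a_F$ over the faces meeting this level set. Let $\mathcal F_\sigma$ be the set of faces meeting $\{H\ge\sigma\}\cap D$; all of them lie in $D$. By (19), $\sum_{\mathcal F_\sigma}a_F^2\le C\lambda(\sigma)^2$.

A face of $\mathcal F_\sigma$ either meets the level set or touches only faces of $\mathcal F_\sigma$. Since the degrees are bounded, it follows that $\sum_{\mathcal F_\sigma}\hat a_F^2\le C\lambda(\sigma)^2$. Therefore
$$I(\sigma):=\int_\sigma^{\tau_1}\lambda\le\sum_{F\in\mathcal F_\sigma}\hat a_F\operatorname{osc}_FH\le C\min\{\lambda(\sigma)^2,\mathsf E^2\}.$$
Thus $(\sqrt I)'=-\lambda/(2\sqrt I)\le-c$ almost everywhere on $(\tau_0,\tau_1)$. Integrating gives $\tau_1-\tau_0\le C\mathsf E$. So $|f|\le C\mathsf E$ on $D$. ∎

### 5.3. Summability over scales

Applying Cauchy–Schwarz over the $|\log h|$ scales would lose a factor $|\log h|^{1/2}$. The next lemma avoids this loss.

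**Lemma 10.** *Let $D(p,R)$ be standard. Put $t_j=10\cdot8^jh$ and $R_j=\{t_j\le r<t_{j+1}\}$. Then*
$$\sum_{j\ge0}\|\xi\|_{R_j\cap D(p,R)}\le Ch^\gamma .$$

*Proof.* Let $J$ be the largest index with $t_{J+1}\le R$. There is at most one incomplete ring, and it contributes at most $\|\xi\|\le Ch^\gamma$. So we need only consider $0\le j\le J$. Put
$$E_j=\|\xi\|_{R_j}^2,\qquad G_j=\|\xi^{0,1}\|^2_{R_j},\qquad Y_j=\int_{D(p,t_j)}\big(|\xi^{1,0}|^2-|\xi^{0,1}|^2\big).$$
Then
$$E_j=2G_j+Y_{j+1}-Y_j.\tag{20}$$
By (18) and $r_\Sigma\ge r$, we have $\sqrt{G_j}\le Cht_j^{\gamma-1}$. Since $\gamma<1$, this gives $\sum_j\sqrt{G_j}\le Ch^\gamma$.

We claim that
$$|Y_j|\le C_0E_j\qquad(0\le j\le J).\tag{21}$$
Let $t=t_j$, and take the cycle $\Gamma$ of Lemma 8 for $v=\mathcal E$. After subtracting a constant, $|\mathcal E|\le\lambda:=C\sqrt{E_j}$ on $\Gamma$.

Let $\pi_\lambda$ be the nearest-point projection of $\mathbb C$ onto $\{|z|\le\lambda\}$; it is 1-Lipschitz. Let $\psi$ equal $0$ for $r\le2t$ and $1$ for $r\ge3t$, and be linear in $r$ in between. At black vertices inside or on $\Gamma$, define
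$$v=\mathcal E-\psi\,\pi_\lambda(\mathcal E).$$
This vanishes on $\Gamma$. Extend it by zero to all other black vertices.

On faces meeting $D(p,t)$, we have $\Delta_bv=\Delta_b\mathcal E$. Every other face with $\Delta_bv\ne0$ lies in $R_j$ and satisfies $|\Delta_bv|\le2|\Delta_b\mathcal E|+\lambda|b|/t$. By (5), $\sum_F\overline{\Delta_bv}\,\Delta_w\mathcal E=0$. Hence
$$\Big|\sum_{F\cap D(p,t)\ne\emptyset}\overline{\Delta_b\mathcal E}\,\Delta_w\mathcal E\Big|\le C\int_{R_j}\Big(|\xi|+\frac\lambda t\Big)|\xi|\le CE_j .$$
By (14), the imaginary part of the sum on the left differs from $Y_j$ by at most $E_j$. This proves (21).

Choose $\vartheta\in(0,1)$ with $C_0(\vartheta^{-1}-1)\le\frac12$. Fix $k\le J$ and put $\omega_j=\vartheta^{|j-k|}$, so that $|\omega_{j-1}-\omega_j|\le(\vartheta^{-1}-1)\omega_j$. Multiply (20) by $\omega_j$ and sum by parts. Using (21) for the interior terms and $|Y_0|,|Y_{J+1}|\le\|\xi\|^2$ for the end terms, we get
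$$\sum_j\omega_jE_j\le2\sum_j\omega_jG_j+(\omega_0+\omega_J)\|\xi\|^2+\tfrac12\sum_j\omega_jE_j .$$
Consequently,
$$\sqrt{E_k}\le2\sum_j\vartheta^{|j-k|/2}\sqrt{G_j}+2\big(\vartheta^{k/2}+\vartheta^{(J-k)/2}\big)\|\xi\|.$$
Summing over $k$ proves the lemma. ∎

### 5.4. Proof of Theorem 4

**(a)** For $x\in\widetilde S$, let $\mathcal E[x]$ be the value of $\mathcal E$ at a black vertex within distance $h$ of $x$. By Lemma 9, it is well defined up to $Ch^\gamma$. We show that
$$|\mathcal E[x]-\mathcal E[y]|\le Ch^\gamma\quad\text{whenever }y\text{ is a cone point nearest to }x.\tag{22}$$
This suffices, because $\mathcal K$ lies in a connected union of finitely many closed Voronoi cells of cone points of $\widetilde S$.

Let $L=|xy|$ and $m=10/\kappa$. If $L\le2mh$, then (22) follows from Lemma 9. Otherwise, for $q$ on a shortest segment from $x$ to $y$, put
$$\sigma(q)=\min\{|qx|,|qy|\}\le r_\Sigma(q).$$
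Start at the point $q_0$ of the segment with $|q_0x|=mh$. Given $q_i$, put $\tau_i=\kappa\sigma(q_i)$, and move a distance $5\tau_i$ towards $y$ to get $q_{i+1}$. Stop at the last point $q_n$ with $\sigma(q_n)\ge mh$. Then $|q_ny|\le2mh$, all $\tau_i\ge10h$, and $0.95\le\tau_{i+1}/\tau_i\le1.05$.

Apply Lemma 8 to $\mathcal E$ in each standard disc $D(q_i,8\tau_i)$, obtaining cycles $\Gamma_i$. The interior of $\Gamma_i$ contains $D(q_i,3\tau_i)$ and lies in $D(q_i,6\tau_i)$. Since $|q_iq_{i+1}|=5\tau_i$, the interiors of consecutive cycles overlap, and neither contains the other. So consecutive cycles share a black vertex. Applying Lemma 9 at both ends of the chain gives
$$|\mathcal E[x]-\mathcal E[y]|\le Ch^\gamma+C\sum_i\|\xi\|_{D(q_i,6\tau_i)} .$$

We split the sum into three parts.

- The discs with $|q_ix|\le\kappa L$ lie in the standard disc $D(x,8\kappa L)$. Each is covered by at most two of the rings $R_j$ about $x$, and each ring meets boundedly many of them. By Lemma 10, they contribute at most $Ch^\gamma$.
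- The discs with $|q_iy|\le\frac12\min\{L,r_0\}$ are treated in the same way, in the standard disc $D(y,r_0)$.
- The remaining discs have $\tau_i\ge cL$, because $L\le\operatorname{diam}S$. So there are boundedly many of them, and each contributes at most $\|\xi\|\le Ch^\gamma$.

This proves (22), and hence (a).

**(b)** We use the Delaunay–Voronoi quadrangulation $Q$ of $T$; see [BSp] and [BS, §7.2]. Its black vertices are the vertices of $T$. Its white vertices are the Voronoi vertices, that is, the circumcentres. Join each black vertex to the corners of its Voronoi cell.

The faces of $Q$ are kites, one for each edge $e$ with $c_e>0$, and on such a kite $w=ic_eb$. By §2.2, their sides are at most $h$. Two triangles separated by an edge with $c_e=0$ have the same circumcentre.

It follows that $\operatorname{Re}\phi_Q^l$ on the vertices of $T$, together with $\operatorname{Im}\phi_Q^l$ at the circumcentres, is a discrete Abelian integral on $T$ with $A$-periods $\mathbf e_l$. By uniqueness, it equals $\phi_T^l$ up to constants. The circumcentre of a face is within distance $h$ of its vertices, and $\phi^l$ is locally $\gamma$-Hölder. So (b) follows from (a).

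**Sharpness.** Choose $O$ and $l$ as in (11).

For (a), take a square-tiled surface of genus at least two, subdivided bipartitely into squares of side $h$. On a square with a corner at $O$, the two diagonal increments of $\phi^l$ have moduli
$$2^{\gamma/2}|a|h^\gamma+O(h^{2\gamma})\qquad\text{and}\qquad2\sin(\pi\gamma/4)\,|a|h^\gamma+O(h^{2\gamma}).$$
The function $2^{x/2}-2\sin(\pi x/4)$ is strictly convex on $[0,2]$ and vanishes at $1$ and $2$. So it is nonzero at $x=\gamma$. The two diagonal increments of $\phi_Q^l$ have equal moduli, so the error is at least $ch^\gamma$.

For (b), cut each of these squares along a diagonal, which gives a Delaunay triangulation. By (11), $\operatorname{Im}\phi^l$ differs by at least $ch^\gamma$ between $O$ and one of its neighbours. On a face containing both, $\operatorname{Im}\phi_T^l$ has a single value. ∎
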